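\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hilb}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\amp}{\mathcal{A}}
\newcommand{\bv}{\mathbf{v}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\textbf{Generalized spin-boson models with arbitrary dispersion:\\renormalization and a sharp ultraviolet threshold}}
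\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ultraviolet problem for generalized spin-boson models whose dispersion relation need not be bounded from below, as happens for Markovian reservoirs, for thermal and other quasi-free states, and for classical noise. For arbitrary coupling matrices and arbitrary coupling strength, we prove that one integral condition on the reservoir ensures convergence in the strong resolvent sense after the addition of a Hermitian matrix counterterm. The condition is sharp. If the spectral density $J$ is of power-logarithmic type, and the couplings at positive and negative frequencies do not commute, then a renormalized Hamiltonian exists if and only if $[J(k)+J(-k)+J(k)J(-k)]/k^2$ is integrable at infinity. In particular, the condition $f\in\hilb_{-2}$ of the positive-energy theory is no longer sufficient. That condition and the barrier at Hurst index $1/4$ for fractional noise are two instances of a single threshold.
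\end{abstract}

\section{Introduction}

A finite quantum system coupled linearly to a boson field is the standard microscopic model of quantum noise. Its Hamiltonian is a \emph{generalized spin-boson} (GSB) model~\cite{AH},
\begin{equation}\label{eq:gsb}
H=A+\dG(\omega)+\sum_{j=1}^r\bigl(B_j\,a^\dag(f_j)+B_j^*\,a(f_j)\bigr),
\end{equation}
where $A=A^*$ and $B_1,\dots,B_r$ are matrices, $\omega$ is the dispersion relation and $f_1,\dots,f_r$ are the form factors. In applications the form factors often fail to be square-integrable, and one has to decide when~\eqref{eq:gsb} still describes a unitary dynamics.

For positive $\omega$, the relevant class is the space $\hilb_{-2}$ of functions with $f/(1+|\omega|)\in L^2$. Dam and M\o ller~\cite{DM} showed that this is the exact range of self-energy renormalization for the standard spin-boson model. Lonigro~\cite{Lon} constructed general GSB models for milder divergences, and the rotating-wave model up to $\hilb_{-2}$ under additional restrictions. All of $\hilb_{-2}$ was then reached for normal and $2$-nilpotent couplings by Hinrichs, Lampart and Valent\'in Mart\'in~\cite{HLV}, and for commuting $B_j$ by Alvarez, Lill, Lonigro and Valent\'in Mart\'in~\cite{ALLV}. Beyond $\hilb_{-2}$, constructions with a wave function renormalization are given in~\cite{FHV}.

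These results rely on the field energy being bounded from below. Many of the models that motivate singular form factors do not have this property. A flat form factor yields Markovian dynamics when $\omega(k)=k$ ranges over the whole real line. A thermal or non-equilibrium quasi-free state is represented by adding modes of negative frequency~\cite{AW,JP}. Classical Gaussian noise corresponds to an even spectral density. In this two-sided setting, white noise is covered by quantum stochastic calculus~\cite{HP,Gre}, and correlation functions that are locally finite measures are covered by Trivedi~\cite{Tri}. Rougher noise is understood in the commutative case, where the canonical rough path construction for fractional Brownian motion works exactly for Hurst index larger than $1/4$~\cite{CQ}. We know of no corresponding criterion for quantum noise.

This work provides one. It is most easily stated for the model
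\begin{equation}\label{eq:model}
H=A+\int_\R k\,a_k^\dag a_k\,\dd k+\int_\R\sqrt{J(k)}\,\bigl(B_{\operatorname{sgn}k}\,a_k^\dag+B_{\operatorname{sgn}k}^*\,a_k\bigr)\,\dd k ,
\end{equation}
with two coupling matrices $B_\pm$ and a spectral density $J$ that behaves like a power, times a power of a logarithm, at $\pm\infty$. We prove the following.
\begin{itemize}
\item Let $\omega$ be any real dispersion relation and let the $B_j$ be arbitrary. Under Hypothesis~\ref{hyp}, the regularized versions of~\eqref{eq:gsb}, with a suitable Hermitian matrix added, converge in the strong resolvent sense. Up to the choice of $A$, the limit does not depend on the regularization (Theorem~\ref{thm:main}).
\item If $[B_+,B_-]\neq0$, the model~\eqref{eq:model} admits such a limit if and only if
\begin{equation}\label{eq:crit}
\int^\infty\frac{J(k)+J(-k)+J(k)J(-k)}{k^2}\,\dd k<\infty .
\end{equation}
When~\eqref{eq:crit} fails, no Hermitian matrix counterterm gives a limit, even along a subsequence (Theorem~\ref{thm:sharp} and Corollary~\ref{cor}).
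\end{itemize}
For $J(\pm k)\sim k^{a_\pm}$, the criterion reads
\[
a_+<1,\qquad a_-<1,\qquad a_++a_-<1 .
\]
The first two inequalities say that $\sqrt J\in\hilb_{-2}$. The third is new in the quantum setting, and for $a_+=a_-$ it is the classical condition on the Hurst index. It already matters for the rotating-wave model, whose renormalizability turns out to depend on the state of the field (Subsection~\ref{subsec:ex}).

Since quadratic forms are not available, we work in real time. A convergent expansion gives weak convergence of the propagators, and conservation of energy shows that no probability escapes to infinite frequency. The expansion is a polymer expansion of the kind used at weak coupling in~\cite{DK}, with a counting argument in the style of~\cite{KP}. We also use the input--output relation of quantum optics~\cite{GC}. In the classical theory, the role of commutators at the threshold is known from~\cite{CQ,Hai}, and the benefit of a one-sided spectrum from~\cite{TU}.

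The paper is arranged as follows:
\begin{itemize}
\item Section~\ref{sec:pre} collects the facts needed about regular models;
\item Section~\ref{sec:vac} derives a renormalized equation for the vacuum amplitude and proves weak convergence;
\item Section~\ref{sec:sing} constructs the singular models;
\item Section~\ref{sec:thr} proves the criterion~\eqref{eq:crit} and gives examples.
\end{itemize}

\noindent\textbf{Nomenclature}. Scalar products are antilinear in the first argument. For a matrix $D$ we write $\Re D=(D+D^*)/2$ and $\Im D=(D-D^*)/2\ii$. Fourier transforms are $\hat F(\xi)=\int\e^{\ii\xi v}F(v)\,\dd v$. Spectral projections are denoted by $\one(\cdot)$. The letter $c$ stands for a constant whose value may change.

\section{Preliminaries: regular models with arbitrary dispersion}\label{sec:pre}

\subsection{The Hamiltonian}

Let $\mathfrak h$ be a finite-dimensional Hilbert space, whose operators we call matrices. Let $\hilb=L^2(X,\mu)$ be separable, with $\mu$ a $\sigma$-finite measure, and let $\omega:X\to\R$ be measurable. The space $\hilb_{-2}$ has norm $\|f\|_{-2}^2=\int|f|^2(1+\omega^2)^{-1}\dd\mu$. We denote by $\mathcal F$ the symmetric Fock space over $\hilb$, by $\Omega$ its vacuum and by $N$ the number operator. We put $H_0=\dG(\omega)$, and $N_S=\dG(\one(\omega\in S))$ for $S\subset\R$.

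Fix matrices $B_1,\dots,B_r$. Coupling constants are absorbed into the form factors, so we assume $\|B_j\|\le1$. For $f=(f_1,\dots,f_r)\in\hilb^r$ and a matrix $M$, set $|f|^2=\sum_j|f_j|^2$ and define, on $\mathfrak h\otimes\mathcal F$,
\begin{equation}
H_{f,M}=M+H_0+\sum_{j=1}^r\bigl(B_j\,a^\dag(f_j)+B_j^*\,a(f_j)\bigr).
\end{equation}
For Hermitian $M$, this is essentially self-adjoint on the finite-particle vectors in $\mathcal D(H_0)$. Indeed, if $H_{f,M}^*\Psi=\pm\ii\Psi$, then each $n$-boson component $\Psi^{(n)}$ lies in $\mathcal D(H_0)$, and pairing with $\sum_{m\le n}\Psi^{(m)}$ gives
\[
\sum_{m\le n}\|\Psi^{(m)}\|^2\le c\sqrt{n+1}\,\|\Psi^{(n)}\|\,\|\Psi^{(n+1)}\| .
\]
Dividing by $\sqrt{n+1}$ and summing over $n$ forces $\Psi=0$. We use the same symbol for the closure. For non-Hermitian $M$ it generates a group by bounded perturbation theory.

\subsection{Propagators and Wick expansions}

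Define
\begin{gather*}
U(t,s)=\e^{\ii tH_0}\e^{-\ii(t-s)H_{f,M}}\e^{-\ii sH_0},\qquad a_j(t)=a(\e^{\ii t\omega}f_j),\\
C_{ij}(u)=\langle f_i,\e^{-\ii u\omega}f_j\rangle ,\qquad\text{so that}\quad[a_i(y),a_j(x)^*]=C_{ij}(y-x).
\end{gather*}
On $\mathcal D=\bigcap_{\theta>0}\mathcal D(\e^{\theta N})$, the propagator $U(t,s)$ is given by the Dyson series for $M+\sum_j(B_ja_j(t)^*+B_j^*a_j(t))$. By the usual number estimates, the series converges in each norm $\|\e^{\theta N}\cdot\|$, so $\mathcal D$ is invariant.

An \emph{insertion} is a pair $(v,D)$ of a time and a matrix. For a set $\bv$ of insertions with times $s<v_1<\dots<v_p<t$, define the matrices
\begin{align}
G_{t,s}[\bv]&=\langle\Omega|\,U(t,v_p)D_p\,U(v_p,v_{p-1})\cdots D_1\,U(v_1,s)\,|\Omega\rangle,\label{eq:G}\\
Z(t)&=\langle\Omega|\,\e^{-\ii tH_{f,M}}\,|\Omega\rangle .
\end{align}
We call $Z$ the \emph{vacuum amplitude}. Note that $G_{t,s}[\emptyset]=Z(t-s)$.

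An \emph{arc} is an open interval $(x,y)$. On finite sets $\alpha$ of arcs we use the measure
\[
\int\dd\alpha=\sum_{n\ge0}\frac1{n!}\int\prod_{l=1}^n\dd x_l\,\dd y_l ,
\]
and we ignore the null set on which two times coincide. Given a matrix-valued function $Y$, insertions $\bv$ and arcs $\alpha$ in $(s,t)$, the matrix $\amp_{t,s}(Y;\bv,\alpha)$ is defined as follows.
\begin{itemize}
\item Place $D_l$ at time $v_l$.
\item For each arc $(x,y)$, place $B_j$ at $x$ and $B_i^*$ at $y$, multiply by $-C_{ij}(y-x)$, and sum over $i,j$.
\item These times cut $[s,t]$ into \emph{gaps}. Place $Y(u)$ in each gap of length $u$.
\item Multiply all matrices, with later times to the left.
\end{itemize}

\begin{lemma}\label{lem:wick}
For $s\le t$, $\Phi,\Phi'\in\mathcal D$ and $h\in\hilb$,
\begin{gather}
G_{t,s}[\bv]=\int\amp_{t,s}(\e^{-\ii M\,\cdot};\bv,\alpha)\,\dd\alpha,\label{eq:wick}\\
\langle\Phi',U(t,s)\Phi\rangle=\sum_{p,q\ge0}\frac{(-\ii)^{p+q}}{p!\,q!}\sum_{\mathbf i,\mathbf j}\int\Bigl\langle\prod_{l=1}^pa_{i_l}(x_l)\Phi',\,G_{t,s}[\bv]\prod_{m=1}^qa_{j_m}(y_m)\Phi\Bigr\rangle\dd x\,\dd y,\label{eq:normal}\\
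a(h)U(t,s)\Phi=U(t,s)a(h)\Phi-\ii\sum_j\int_s^t\langle h,\e^{\ii v\omega}f_j\rangle\,U(t,v)B_jU(v,s)\Phi\,\dd v .\label{eq:io}
\end{gather}
All times range over $(s,t)$. In~\eqref{eq:normal}, $\bv$ consists of the insertions $(x_l,B_{i_l})$ and $(y_m,B_{j_m}^*)$.
\end{lemma}
\begin{proof}
Apply Wick's theorem to the Dyson series in the field, keeping the factors $\e^{-\ii Mu}$ between the vertices. The contractions are the arcs. This gives~\eqref{eq:wick}, and also~\eqref{eq:normal} once the contractions are summed with the uncontracted fields held fixed. All series converge absolutely, because $C_{ij}$ is bounded and $\|\prod_{m\le q}a_{j_m}(y_m)\Phi\|\le c^q\sqrt{q!}\,\|2^{N/2}\Phi\|$. For~\eqref{eq:io}, differentiate $U(t,v)a(h)U(v,s)\Phi$ in $v$.
\end{proof}

A \emph{test vector} is a vector $\psi\otimes e(g)$, where $\|\psi\|=1$ and $e(g)$ is the normalized coherent vector of a function $g\in\hilb$ on whose support $\omega$ is bounded. Test vectors lie in $\mathcal D\cap\mathcal D(H_0)$, form a total set, and satisfy $a(h)e(g)=\langle h,g\rangle e(g)$.

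\section{The renormalized vacuum amplitude}\label{sec:vac}

\subsection{Admissible regularizations}

Let $f\in\hilb_{-2}^r$ and let $(f^\Lambda)_{\Lambda\in\mathbb N}$ be a sequence in $\hilb^r$. Objects built from $f^\Lambda$ carry the index $\Lambda$, which we drop when it is fixed.

\begin{hypothesis}\label{hyp}
There are $T_0\in(0,1]$, a measurable $w:(0,T_0]\to[1,\infty)$ and a nondecreasing $\nu:[0,\infty)\to[1,\infty)$ such that:
\begin{itemize}
\item[(H1)] $f_j^\Lambda\to f_j$ in $\hilb_{-2}$ for each $j$;
\item[(H2)] $\sum_{i,j}|C^\Lambda_{ij}(u)|\le w(u)$ for all $\Lambda$ and $0<u\le T_0$;
\item[(H3)] $\int_{-m-1\le\omega<-m}|f^\Lambda|^2\,\dd\mu\le\nu(m)$ for all $\Lambda$ and all integers $m\ge1$;
\item[(H4)] with $w$ extended by zero and $W(\tau)=1+\int_\tau^\infty w(u)\,\dd u$,
\[
\int_0^1\nu(1/\tau)\,W(\tau)\,\dd\tau<\infty .
\]
\end{itemize}
\end{hypothesis}

We then call $(f^\Lambda)$ an \emph{admissible regularization} of $f$. The arguments below are unchanged, up to the obvious reflection, if (H3) is imposed on the positive half-line instead, and such sequences are also called admissible. For $J(\pm k)\sim k^{a_\pm}$ with $a_+\ge a_->0$, one should think of $W(\tau)\sim\tau^{-a_+}$ and $\nu(k)\sim k^{a_-}$.

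We assume Hypothesis~\ref{hyp} in this section and the next, and put
\begin{equation}
\rho(\tau)=\int_0^\tau W=\tau+\int_0^\infty\min\{u,\tau\}\,w(u)\,\dd u,\qquad
\varepsilon(L)=\int_0^{1/L}\nu(1/\tau)W(\tau)\,\dd\tau .
\end{equation}
By (H4), $\rho(\tau)\to0$ as $\tau\to0$ and $\varepsilon(L)\to0$ as $L\to\infty$. From now on, $T\in(0,T_0]$ is a time with
\begin{equation}\label{eq:T}
\rho(T)\le10^{-4}.
\end{equation}
This is a restriction on the time interval, not on the coupling.

\subsection{Resummation}

The function $w$ need not be integrable, so~\eqref{eq:wick} is not bounded uniformly in $\Lambda$. However, the arcs that contain a given point have finite total weight. We therefore absorb all other arcs into $Z$.

Write $|\alpha|$ for the number of arcs and $w(\alpha)=\prod_{(x,y)\in\alpha}w(y-x)$. We say that $\alpha$ is \emph{anchored} to a finite set $P\subset\R$ if its arcs can be listed so that each contains a point of $P$ or an endpoint of an earlier arc.

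\begin{lemma}\label{lem:count}
If $P$ has $p$ points, then $\int16^{|\alpha|}w(\alpha)\,\dd\alpha\le\e^{32p\rho(T)}$, where the integral runs over the sets anchored to $P$ whose arcs have length at most $T$.
\end{lemma}
\begin{proof}
The arcs containing a given point have weight at most $\int_0^Tuw(u)\,\dd u\le\rho(T)$. Let $I_n(p)$ be the supremum over $P$ of the integral restricted to $|\alpha|\le n$, so that $I_0(p)=1$. If exactly $m$ arcs of $\alpha$ contain a point of $P$, the other arcs are anchored to the $2m$ endpoints of these. By induction on $n$,
\[
I_{n+1}(p)\le\sum_{m\ge0}\frac{(16p\rho(T))^m}{m!}\,I_n(2m)\le\exp\bigl(16p\rho(T)\,\e^{64\rho(T)}\bigr)\le\e^{32p\rho(T)} .\qedhere
\]
\end{proof}

Two arcs \emph{cross} if each contains exactly one endpoint of the other. A nonempty set $\alpha$ is \emph{connected} if its crossing graph is connected. Its \emph{span} $\ell(\alpha)$ is the distance between its extreme endpoints. Let $\int^\circ\dd\alpha$ denote integration over connected sets with $\ell(\alpha)\le T$, modulo translations. Concretely, one fixes any one endpoint and integrates over the others. Let $\amp^\circ(Y;\alpha)$ be the amplitude without insertions, with $Y$ placed only in the $2|\alpha|-1$ inner gaps, and set
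\begin{equation}
\Theta_Y(v)=\int^\circ\one(\ell(\alpha)>v)\,\amp^\circ(Y;\alpha)\,\dd\alpha,\qquad0\le v\le T .
\end{equation}
For fixed $\Lambda$, the kernel $C$ is bounded, so $\Theta_Y(0)$ is finite and bounded on bounded sets of $Y$.

\begin{lemma}\label{lem:resum}
For any matrix $M$ and $0\le s\le t\le T$,
\begin{gather}
G_{t,s}[\bv]=\int_{\alpha\text{ anchored to }\{v_1,\dots,v_p\}}\amp_{t,s}(Z;\bv,\alpha)\,\dd\alpha,\label{eq:anch}\\
Z(t)=1-\int_0^t\bigl[K+\Theta_Z(t-x)\bigr]Z(x)\,\dd x,\qquad K:=\ii M-\Theta_Z(0).\label{eq:volt}
\end{gather}
Moreover, for continuous $Y,Y'$ with $\|Y\|_\infty,\|Y'\|_\infty\le2$ on $[0,T]$, and for $\tau\le T$,
\begin{align}
\int_0^\tau\|\Theta_Y(v)\|\,\dd v&\le32\rho(\tau),\label{eq:a}\\
\int_0^T\|\Theta_Y(v)-\Theta_{Y'}(v)\|\,\dd v&\le32\rho(T)\,\|Y-Y'\|_\infty,\label{eq:b}\\
\|\Theta_Y(0)-\Theta_{Y'}(0)\|&\le32\rho(T)\sup_{0<u\le T}\frac{\|Y(u)-Y'(u)\|}{u}.\label{eq:c}
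\end{align}
\end{lemma}
\begin{proof}
In~\eqref{eq:wick}, each set of arcs has a largest subset $\alpha_0$ anchored to $\{v_1,\dots,v_p\}$. Every remaining arc lies in a gap determined by $\bv$ and $\alpha_0$. Conversely, adding arcs inside these gaps does not change $\alpha_0$. Integrating over them produces a factor $Z$ in each gap, which proves~\eqref{eq:anch}.

Now expand $Z(t)$ by~\eqref{eq:wick}. For a nonempty set of arcs, let $y$ be its rightmost endpoint, and let $\alpha_0$ be the connected component of the arc ending at $y$. No other arc contains an endpoint of $\alpha_0$. Otherwise, since it crosses no arc of $\alpha_0$, it would contain one of them entirely, hence all of them, hence $y$. So the other arcs fill the inner gaps of $\alpha_0$ and the interval to its left, without further constraint. Therefore
\[
Z(t)=\e^{-\ii Mt}+\int_0^t\e^{-\ii M(t-y)}\int^\circ\one(\ell(\alpha)\le y)\,\amp^\circ(Z;\alpha)\,Z(y-\ell(\alpha))\,\dd\alpha\,\dd y .
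\]
Differentiating in $t$ and integrating again gives
\[
Z(t)=1-\ii M\int_0^tZ(x)\,\dd x+\int_0^t\bigl[\Theta_Z(0)-\Theta_Z(t-x)\bigr]Z(x)\,\dd x,
\]
which is~\eqref{eq:volt}.

The span of a connected set is at most the sum of the lengths of its arcs. Hence $\min\{\ell(\alpha),\tau\}\le\sum_{(x,y)\in\alpha}\min\{y-x,\tau\}$. In each term, translate the chosen arc to $(0,u)$. The other arcs are then anchored to $\{0,u\}$, and Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:conn}
\int^\circ16^{|\alpha|}w(\alpha)\min\{\ell(\alpha),\tau\}\,\dd\alpha\le16\rho(\tau)\,\e^{64\rho(T)}\le32\rho(\tau).
\end{equation}
With $n=|\alpha|$, we have $\|\amp^\circ(Y;\alpha)\|\le2^{2n-1}w(\alpha)$ and
\[
\|\amp^\circ(Y;\alpha)-\amp^\circ(Y';\alpha)\|\le4^{n-1}w(\alpha)\sum_{u}\|Y(u)-Y'(u)\| ,
\]
where $u$ runs over the lengths of the $2n-1$ inner gaps. These lengths add up to $\ell(\alpha)$. So~\eqref{eq:a}--\eqref{eq:c} follow from~\eqref{eq:conn}.
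\end{proof}

The only quantity in~\eqref{eq:volt} that can diverge with $\Lambda$ is the matrix $K$. A Hermitian counterterm can remove its anti-Hermitian part.

\begin{lemma}\label{lem:counter}
For each $\Lambda$ there is a Hermitian matrix $M$ for which $K$ is Hermitian.
\end{lemma}
\begin{proof}
Write $Z_M$ for the vacuum amplitude of $H_{f^\Lambda,M}$. For Hermitian $M,M'$ we have $\|Z_M\|_\infty\le1$ and $\|Z_M(u)-Z_{M'}(u)\|\le u\|M-M'\|$. Hence $M\mapsto\Im\Theta_{Z_M}(0)$ is bounded, and it is continuous by~\eqref{eq:c}. By Brouwer's theorem it has a fixed point, and there $\Im K=0$.
\end{proof}

\begin{remark}
Keeping one arc and replacing $Z$ by $1$ gives
\[
M\approx\sum_{i,j}B_i^*B_j\int\overline{f_i^\Lambda}f_j^\Lambda\,\frac{1-\cos T\omega}{\omega}\,\dd\mu ,
\]
a version of the familiar second-order self-energy. The fixed point includes all higher orders.
\end{remark}

\subsection{Weak convergence}

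\begin{proposition}\label{prop:weak}
Along a subsequence of $\Lambda$, let $M_\Lambda$ be matrices, not necessarily Hermitian, such that $\|Z_\Lambda\|_\infty\le2$ on $[0,T]$, $T\|K_\Lambda\|\le1/10$ and $K_\Lambda\to K$. Then, for $t\in[0,T]$, the matrix elements of $U_\Lambda(t,0)$ between test vectors converge. For given $f$ and $T$, the limits depend on the regularization and on $(M_\Lambda)$ only through $K$.
\end{proposition}
\begin{proof}
For $\varphi\in C_c^\infty((0,T_0))$, the integrals $\int\varphi\,C^\Lambda_{ij}$ converge by (H1), to a limit determined by $f$. The functions $w\varphi$ are dense in $L^1(0,T_0)$. So by (H2), $C^\Lambda_{ij}/w$ converges weak-$*$ in $L^\infty$ to $C_{ij}/w$, where $C$ is determined by $f$ and satisfies (H2). Tensor products of these sequences converge weak-$*$ as well. Consequently:
\begin{itemize}
\item[($*$)] an integral over sets of arcs converges as $\Lambda\to\infty$ if $C^\Lambda$ is its only $\Lambda$-dependent ingredient and it is absolutely convergent with $w$ in place of $C^\Lambda$.
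\end{itemize}

On the ball $\|Y\|_\infty\le2$ of continuous matrix-valued functions on $[0,T]$, define
\[
(\mathcal T_\Lambda Y)(t)=1-\int_0^t\bigl[K_\Lambda+\Theta^\Lambda_Y(t-x)\bigr]Y(x)\,\dd x .
\]
Define $\mathcal T$ in the same way from $K$ and $C$. By~\eqref{eq:T}, \eqref{eq:a} and~\eqref{eq:b}, these maps preserve the ball and have Lipschitz constant at most $1/2$. The fixed point of $\mathcal T_\Lambda$ is $Z_\Lambda$. Let $Z$ be that of $\mathcal T$. By ($*$) and~\eqref{eq:conn}, $\Theta_Z^\Lambda(v)\to\Theta_Z(v)$ for each $v>0$, with an integrable majorant. Hence
\[
\|Z_\Lambda-Z\|_\infty\le2\,\|\mathcal T_\Lambda Z-\mathcal TZ\|_\infty\to0 .
\]

Consider~\eqref{eq:anch} with $p$ insertions of norm at most one. By Lemma~\ref{lem:count}, it is bounded by $2\cdot4^p$, and replacing $Z_\Lambda$ by $Z$ in it causes an error $O(\|Z_\Lambda-Z\|_\infty)$. By ($*$), $G^\Lambda_{t,0}[\bv]$ therefore converges. Finally, insert test vectors in~\eqref{eq:normal}. Each annihilation operator becomes a number of the form $\langle\e^{\ii y\omega}f_j^\Lambda,g\rangle$, which converges uniformly in $y$ by (H1). Dominated convergence completes the proof.
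\end{proof}

\section{Singular GSB models}\label{sec:sing}

\subsection{Heuristics}

Two things remain to be shown: that the Hermitian part of $K_\Lambda$ stays bounded, and that the weak limit is unitary. Both can fail. In the model~\eqref{eq:model}, two bosons of frequencies close to $k$ and $-k$ can be emitted at almost no cost in energy. For large $k$, the two orders of emission contribute with opposite signs, and the total rate is proportional to
\[
\bigl\|[B_+,B_-]\psi\bigr\|^2\int^\infty\frac{J(k)J(-k)}{k^2}\,\dd k .
\]
A divergent rate cannot be cancelled by a Hermitian counterterm.

Conversely, conservation of energy implies that a boson of large positive frequency must be accompanied by bosons of negative frequency. It is therefore enough to count the latter. Their number is governed by $\nu$ and by the time regularity of the Heisenberg operators $B_j(t)$, which is governed by $W$. This is the origin of (H4).

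\subsection{A priori bounds}

In this subsection $M$ is Hermitian, $\kappa=\|K\|$, and $\Psi_0=\psi\otimes e(g)$ is a test vector. We put
\[
\Psi(t)=U(t,0)\Psi_0,\qquad B_j(t)=U(t,0)^*B_jU(t,0),\qquad\delta(\tau)=\kappa\tau+\rho(\tau).
\]
Constants may depend on $r$, $g$ and $\sup_\Lambda\|f^\Lambda\|_{-2}$, but not on $\psi$, $T$, $\Lambda$ or $M$. Since $\|Z\|_\infty\le1$, \eqref{eq:volt} and~\eqref{eq:a} give
\begin{equation}\label{eq:Z}
\|Z(\tau)-1\|\le\kappa\tau+32\rho(\tau),\qquad0\le\tau\le T .
\end{equation}

\begin{lemma}\label{lem:holder}
For $0\le s\le t\le T$,
\[
\|\Psi(t)-\Psi(s)\|^2+\|B_j(t)\Psi_0-B_j(s)\Psi_0\|^2\le c\,\delta(t-s).
\]
\end{lemma}
\begin{proof}
Iterating~\eqref{eq:io} and using unitarity,
\[
\|a(h_1)\cdots a(h_q)\Psi(s)\|\le\prod_{m=1}^q\Bigl(|\langle h_m,g\rangle|+\sum_j\int_0^s|\langle h_m,\e^{\ii v\omega}f_j\rangle|\,\dd v\Bigr).
\]
Take $h_m=\e^{\ii y_m\omega}f_{j_m}$ with $y_m\in(s,t)$, and put $\tau=t-s$. We have $\int_s^t\int_0^sw(y-v)\,\dd v\,\dd y\le\rho(\tau)$. Hence, for $\Phi=D\Psi(s)$ with $\|D\|\le1$,
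\[
\sum_{\mathbf j}\int_{(s,t)^q}\Bigl\|\prod_{m=1}^qa_{j_m}(y_m)\Phi\Bigr\|\,\dd y\le(c\rho(\tau))^q .
\]
By unitarity, all the matrices $G_{t,s}[\bv]$ in~\eqref{eq:normal} have norm at most one. Therefore
\[
\bigl|\langle\Phi,(U(t,s)-Z(\tau))\Phi\rangle\bigr|\le\e^{2c\rho(\tau)}-1 .
\]
Together with~\eqref{eq:Z}, this gives
\[
\|(U(t,s)-1)\Phi\|^2=2\Re\langle\Phi,(1-U(t,s))\Phi\rangle\le c\,\delta(\tau).
\]
The choice $D=1$ bounds the first term of the claim. For the second, use $D=1$ and $D=B_j$ in the identity $\|B_j(t)\Psi_0-B_j(s)\Psi_0\|=\|[B_j,U(t,s)-1]\Psi(s)\|$.
\end{proof}

We write $\langle\cdot\rangle_t$ for expectations in $\Psi(t)$. For an orthogonal projection $Q$ on $\hilb$, we apply~\eqref{eq:io} to an orthonormal basis of its range and obtain
\begin{equation}\label{eq:num}
\langle\dG(Q)\rangle_t^{1/2}\le\|Qg\|+\sum_j\Bigl\|\int_0^t(Q\e^{\ii v\omega}f_j)\otimes B_j(v)\Psi_0\,\dd v\Bigr\| .
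\end{equation}

\begin{lemma}\label{lem:tails}
For $|t|\le T/2$ and integers $L\ge2/T$,
\begin{align}
\langle\one(|H_0|\ge L)\rangle_t&\le c\,\delta(1/L),\label{eq:en}\\
\langle N_{[-L,L]}\rangle_t&\le c\|g\|^2+c\,t^2\int_{|\omega|\le L}|f^\Lambda|^2\,\dd\mu,\label{eq:low}\\
\langle N_{(-\infty,-L)}\rangle_t&\le c\|\one(\omega<-L)g\|^2+c\,(1+\kappa|t|)\,\varepsilon(L).\label{eq:neg}
\end{align}
\end{lemma}
\begin{proof}
Let first $t\ge0$. For any self-adjoint operator $S$, the spectral theorem and $2(1-\sin1)>1/4$ give
\begin{equation}\label{eq:tail}
\|\one(|S|\ge L)\Phi\|^2\le4L\int_0^{1/L}\|(\e^{-\ii\tau S}-1)\Phi\|^2\,\dd\tau .
\end{equation}
The group law for $H_{f,M}$, which expresses conservation of energy, reads
\[
\e^{-\ii\tau H_0}\Psi(t+\tau)=U(t,0)\,\e^{-\ii\tau H_0}\Psi(\tau).
\]
It implies
\[
\|(\e^{-\ii\tau H_0}-1)\Psi(t)\|\le\|\Psi(t+\tau)-\Psi(t)\|+\|\Psi(\tau)-\Psi_0\|+\|(\e^{-\ii\tau H_0}-1)\Psi_0\| .
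\]
The last term is at most $c\tau$. So Lemma~\ref{lem:holder} and~\eqref{eq:tail} give~\eqref{eq:en}. The bound~\eqref{eq:low} is immediate from~\eqref{eq:num}.

To prove~\eqref{eq:neg}, fix $j$ and let $F(v)=\one(0\le v\le t)\,B_j(v)\Psi_0$. By~\eqref{eq:num}, we must bound $\int_{\omega<-L}|f_j^\Lambda|^2\|\hat F(\omega)\|^2\dd\mu$. Lemma~\ref{lem:holder} gives, for $0<\tau\le1$,
\[
\int_\R\|F(v+\tau)-F(v)\|^2\,\dd v\le2\tau+c\,t\,\delta(\tau)\le c(1+\kappa t)\rho(\tau).
\]
The final bound also holds for $vF(v)$. Put $\mathcal E=\|\hat F\|^2+\|\hat F'\|^2$. Applying~\eqref{eq:tail} to the generator of translations,
\begin{equation}\label{eq:Ftail}
\int_{|\xi|\ge1/\tau}\mathcal E(\xi)\,\dd\xi\le c(1+\kappa t)\rho(\tau),\qquad0<\tau\le1 .
\end{equation}
On every unit interval $I$ we have $\sup_I\|\hat F\|^2\le2\int_I\mathcal E$. Hence (H3) yields
\[
\int_{\omega<-L}|f_j^\Lambda|^2\|\hat F(\omega)\|^2\,\dd\mu\le2\int_{|\xi|\ge L}\nu(|\xi|)\,\mathcal E(\xi)\,\dd\xi .
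\]
In the variable $\tau=1/|\xi|$, the function $\nu(1/\tau)$ is nonincreasing, so its superlevel sets are intervals starting at $0$. Applying~\eqref{eq:Ftail} to each of them bounds the last integral by
\[
c(1+\kappa t)\int_0^{1/L}\nu(1/\tau)\,\dd\rho(\tau)=c(1+\kappa t)\,\varepsilon(L).
\]

For $t<0$, replace $(\omega,M,B_j)$ by $(-\omega,-M,-B_j)$. This replaces $Z$ by $Z^*$ and $C_{ij}$ by $\overline{C_{ji}}$, so~\eqref{eq:Z} and (H2) are unaffected. These are all that is needed for Lemma~\ref{lem:holder}. Since~\eqref{eq:Ftail} covers both signs of $\xi$, the rest of the proof also applies.
\end{proof}

These bounds contain the unknown $\kappa$. They can nevertheless be used to control it.

\begin{proposition}\label{prop:K}
There is $T_*>0$ such that, for all $T\le T_*$ and all $\Lambda$, if $M$ and $K$ are both Hermitian then $T\|K\|\le1/10$.
\end{proposition}
\begin{proof}
Let $\eta=1/20$, suppose that $\kappa T>2\eta$, and put $t=\eta/\kappa<T/2$. By~\eqref{eq:volt}, \eqref{eq:a} and~\eqref{eq:Z},
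\[
\|Z(t)-1+tK\|\le\eta\bigl(\eta+32\rho(T)\bigr)+32\rho(T)\le\eta/2 .
\]
Let $\psi$ be a unit eigenvector of $K$ with eigenvalue $\kappa$ or $-\kappa$. The second case would give $\|Z(t)\psi\|\ge1+\eta/2$, which is impossible. So $\|Z(t)\psi\|\le1-\eta/2$. For $\Psi_0=\psi\otimes\Omega$ it follows that
\begin{equation}\label{eq:lower}
\langle\one(N\ge1)\rangle_t=1-\|Z(t)\psi\|^2\ge\eta/2 .
\end{equation}

Now let $R\ge1$ and $L=\lceil R/t\rceil$, so that $2/T\le L\le2R/t$. A nonempty configuration with no boson of frequency $\omega\le L$ has energy larger than $L$. Hence
\[
\one(N\ge1)\le N_{(-\infty,-L)}+N_{[-L,L]}+\one(|H_0|\ge L).
\]
We apply Lemma~\ref{lem:tails} with $g=0$. Since $\kappa t=\eta$ and $\kappa/L\le\eta/R$,
\[
\langle\one(N\ge1)\rangle_t\le c\Bigl(\varepsilon(1/T)+R^2\sup_\Lambda\int|f^\Lambda|^2\min\{T^2,\omega^{-2}\}\,\dd\mu+\rho(T)+\frac\eta R\Bigr).
\]
Choose $R=\max\{1,4c\}$. The first three terms tend to zero as $T\to0$; for the second, this holds because $(f^\Lambda)$ is relatively compact in $\hilb_{-2}^r$. For small $T$ this contradicts~\eqref{eq:lower}.
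\end{proof}

\begin{proposition}\label{prop:comp}
Let $M_\Lambda$ be Hermitian, with $\sup_\Lambda\|K_\Lambda\|<\infty$. For every test vector $\Psi_0$ and $|t|\le T/2$, the set $\{U_\Lambda(t,0)\Psi_0\}_\Lambda$ is relatively compact.
\end{proposition}
\begin{proof}
Let $\theta>0$. All choices below are uniform in $\Lambda$. By Lemma~\ref{lem:tails}, we can choose first $L$ and then $n_0$ so that each of the commuting projections
\[
\one(N_{(-\infty,-L)}\ge1),\qquad\one(|H_0|\ge L),\qquad\one(N_{[-L,L]}>n_0)
\]
has expectation at most $\theta$. Outside these three events, the bosons of negative frequency have total energy at least $-n_0L$, and the full energy is less than $L$. So every boson has $|\omega|\le(n_0+1)L$. With $Q=\one(|\omega|\le(n_0+1)L)$, we conclude that $\langle\one(\dG(1-Q)\ge1)\rangle_t\le3\theta$.

By (H1), the vectors $Qg$ and $Q\e^{\ii v\omega}f_j^\Lambda$, $|v|\le T$, form a relatively compact subset of $\hilb$. By~\eqref{eq:num}, there is thus a projection $Q_0\le Q$ of finite rank with $\langle\dG(Q-Q_0)\rangle_t\le\theta$. By~\eqref{eq:low}, there is $n_1$ with $\langle\one(\dG(Q)>n_1)\rangle_t\le\theta$. Hence $U_\Lambda(t,0)\Psi_0$ lies within $\sqrt{5\theta}$ of the space of states with at most $n_1$ bosons, all in the range of $Q_0$. This space is finite-dimensional.
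\end{proof}

\subsection{Removal of the cutoff}

\begin{theorem}[Singular GSB models]\label{thm:main}
Let $\omega$ be real and measurable, let $B_1,\dots,B_r$ be arbitrary, and let $(f^\Lambda)$ be an admissible regularization of $f\in\hilb_{-2}^r$. Then:
\begin{itemize}
\item[(i)] there are Hermitian matrices $E_\Lambda$ and a self-adjoint operator $H_f$ on $\mathfrak h\otimes\mathcal F$ such that, for every Hermitian $A$,
\[
H_{f^\Lambda,A+E_\Lambda}\to A+H_f\quad\text{in the strong resolvent sense;}
\]
\item[(ii)] for Hermitian $E'_\Lambda$, the operators $H_{f^\Lambda,E'_\Lambda}$ have a self-adjoint strong resolvent limit if and only if $E'_\Lambda-E_\Lambda$ converges to a matrix $D$, and the limit is then $D+H_f$;
\item[(iii)] the family $\{A+H_f:A=A^*\}$ is the same for all admissible regularizations of $f$. If $f\in\hilb^r$, it is the family of regular models $H_{f,A}$.
\end{itemize}
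\end{theorem}

\begin{proof}
$(i)$ Fix $T\le T_*$ satisfying~\eqref{eq:T}. Let $E_\Lambda$ be a matrix given by Lemma~\ref{lem:counter}, and write $H_\Lambda=H_{f^\Lambda,E_\Lambda}$. Then $K_\Lambda$ is Hermitian, and $T\|K_\Lambda\|\le1/10$ by Proposition~\ref{prop:K}.

\emph{Subsequential limits.} Every subsequence has a further subsequence along which $K_\Lambda$ converges, say to $K$. By Proposition~\ref{prop:weak}, $\e^{-\ii tH_\Lambda}$ converges weakly for $0\le t\le T$, and so does its adjoint. By Proposition~\ref{prop:comp}, the convergence is strong for $|t|\le T/2$. The group law extends it to all $t\in\R$. The limit is a group of isometries, hence unitary, and it is strongly continuous by Lemma~\ref{lem:holder}. Let $H$ be its generator. Taking Laplace transforms, $H_\Lambda\to H$ in the strong resolvent sense along the subsequence.

\emph{Uniqueness.} Let $(K',H')$ come from a second subsequence. We work along the first one. For a matrix $D$ with $T\|D\|\le2/5$, not necessarily Hermitian, let $Z_\Lambda^D$ be the vacuum amplitude of $H_\Lambda+D$. For $0\le u\le T$,
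\[
\|Z_\Lambda^D(u)\|\le\e^{u\|D\|}\le2,\qquad\|Z_\Lambda^D(u)-Z_\Lambda(u)\|\le\e^{u\|D\|}-1\le2u\|D\| .
\]
By~\eqref{eq:c}, the matrix in~\eqref{eq:volt} associated with $H_\Lambda+D$ is therefore
\[
K_\Lambda+\ii D+R_\Lambda(D),\qquad\|R_\Lambda(D)\|\le\tfrac12\|D\| ,
\]
with $R_\Lambda$ continuous. Since $T\|K'-K_\Lambda\|\le1/5$, the map $D\mapsto-\ii(K'-K_\Lambda-R_\Lambda(D))$ preserves the ball $T\|D\|\le2/5$. By Brouwer's theorem there is $D_\Lambda$ in this ball with
\begin{equation}\label{eq:match}
K_\Lambda+\ii D_\Lambda+R_\Lambda(D_\Lambda)=K' .
\end{equation}
Passing to a further subsequence, assume that $D_\Lambda\to D$.

We compute the limit of $\e^{-\ii t(H_\Lambda+D_\Lambda)}$, $0\le t\le T$, in two ways. By the Dyson series in $D_\Lambda$, it converges strongly to $\e^{-\ii t(H+D)}$. By~\eqref{eq:match} and Proposition~\ref{prop:weak}, it converges weakly to $\e^{-\ii tH'}$. Hence $H+D=H'$. Since $H$ and $H'$ are self-adjoint, $D$ is Hermitian.

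On the other hand, $K_\Lambda$ and $K'$ are Hermitian, so~\eqref{eq:match} gives $\Re D_\Lambda=-\Im R_\Lambda(D_\Lambda)$. In the limit, $\|D\|=\|\Re D\|\le\frac12\|D\|$. Thus $D=0$ and $H=H'$. The whole sequence therefore converges, and we call the limit $H_f$. Adding the bounded operator $A$ preserves strong resolvent convergence.

$(ii)$ Put $D_\Lambda=E'_\Lambda-E_\Lambda$. If $D_\Lambda\to D$, the claim follows from $(i)$. Conversely, suppose that $H'_\Lambda=H_\Lambda+D_\Lambda\to H'$. For arbitrary vectors $\Xi,\Xi'$, let $\Phi_\Lambda=(H_\Lambda-\ii)^{-1}\Xi$ and $\Phi'_\Lambda=(H'_\Lambda-\ii)^{-1}\Xi'$. Then
\[
\langle\Phi'_\Lambda,D_\Lambda\Phi_\Lambda\rangle=\langle H'_\Lambda\Phi'_\Lambda,\Phi_\Lambda\rangle-\langle\Phi'_\Lambda,H_\Lambda\Phi_\Lambda\rangle
\]
converges. If $\|D_\Lambda\|\to\infty$ along a subsequence, a limit point of $D_\Lambda/\|D_\Lambda\|$ would have vanishing matrix elements between the dense sets $\mathcal D(H')$ and $\mathcal D(H_f)$, which is absurd. So $D_\Lambda$ is bounded. Every limit point $D$ satisfies $H'=D+H_f$, and hence there is only one.

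$(iii)$ Given two admissible regularizations, choose $T$ small enough for both. The uniqueness argument in $(i)$ does not require the two subsequences to come from the same regularization, so the two limits coincide. By $(ii)$, other choices of $T$ or of the counterterms change the limit only by a Hermitian matrix. Finally, if $f\in\hilb^r$, the constant sequence $f^\Lambda=f$ is admissible, with constant $w$ and $\nu$.
\end{proof}

\begin{remark}
By~\eqref{eq:match}, $K_\Lambda$ converges. The singular model thus has a cutoff-free description for $0\le t\le T$. Its vacuum amplitude is the unique solution of~\eqref{eq:volt} with $\|Z\|_\infty\le2$, and its matrix elements between test vectors are given by the convergent series~\eqref{eq:normal} and~\eqref{eq:anch}.
\end{remark}

\section{The ultraviolet threshold}\label{sec:thr}

\subsection{Necessary and sufficient conditions}

We now let $X$ be the disjoint union of sets $X_1,\dots,X_r$, each a copy of $\R$ or of a half-line $\R_\pm$, with Lebesgue measure and $\omega(k)=k$. The form factor $f_j=\sqrt{J_j}$ is supported in $X_j$, and we set $J_j=0$ on $\R\setminus X_j$.

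\begin{definition}\label{def:pl}
A locally integrable $J\ge0$ on $\R$ is of \emph{power-logarithmic type} if each of the functions $k\mapsto J(\pm k)$ is $C^3$ for large $k$ and satisfies one of the following as $k\to\infty$:
\begin{itemize}
\item it decays faster than any power, together with its first three derivatives;
\item for some $a,b\in\R$, it lies between two positive multiples of $k^a(\log k)^b$, and its $l$-th derivative is $O(k^{a-l}(\log k)^b)$ for $l\le3$.
\end{itemize}
\end{definition}

With a sufficiently large lower limit of integration, put
\[
I_j^\pm=\int^\infty\frac{J_j(\pm k)}{k^2}\,\dd k,\qquad I_{ij}=\int^\infty\frac{J_i(k)J_j(-k)}{k^2}\,\dd k .
\]
For necessity we use an elementary fact.

\begin{lemma}\label{lem:jump}
Let $h:\R\to\mathfrak h$ be bounded and integrable, with one-sided limits at $0$. Then, for an absolute constant $c_0>0$ and for both signs,
\[
\liminf_{\lambda\to\infty}\ \lambda\int_\lambda^{2\lambda}\|\hat h(\pm k)\|^2\,\dd k\ge c_0\,\|h(0+)-h(0-)\|^2 .
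\]
\end{lemma}
\begin{proof}
Take $0\le\varphi\in C_c^\infty((1,2))$ with $\int\varphi(k)k^{-1}\dd k=1$. Then $\int_0^\infty\hat\varphi=\ii$ and $\int_\R\hat\varphi=0$. Hence
\[
\int\varphi(k/\lambda)\,\hat h(k)\,\dd k=\int\hat\varphi(x)\,h(x/\lambda)\,\dd x\to\ii\bigl(h(0+)-h(0-)\bigr).
\]
The Cauchy--Schwarz inequality gives the claim for the upper sign. The other sign follows by reflection.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $J_1,\dots,J_r$ be of power-logarithmic type and let all $B_j$ be nonzero.
\begin{itemize}
\item[(i)] Suppose that all $I_j^\pm$ and $I_{ij}$ are finite. Then $f_j^\Lambda(k)=\chi(k/\Lambda)f_j(k)$ is admissible for every real $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. Hence Theorem~\ref{thm:main} applies.
\item[(ii)] Suppose that some $I_j^\pm$ is infinite, or that $I_{ij}=\infty$ for a pair with $[B_i,B_j]\ne0$. Let $f_j^\Lambda\in L^2(X_j)$ converge to $f_j$ in $L^2$ on bounded sets, and let $M_\Lambda$ be any Hermitian matrices. Then no subsequence of $H_{f^\Lambda,M_\Lambda}$ has a self-adjoint strong resolvent limit.
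\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ Condition (H1) follows by dominated convergence. Let $P^\pm(k)$ be the asymptotically largest among $k^{-2}$ and the functions $k^a(\log k)^b$ that describe the $J_j(\pm k)$. Our assumptions give
\begin{equation}\label{eq:P}
\int^\infty\frac{P^++P^-+P^+P^-}{k^2}\,\dd k<\infty .
\end{equation}
Exchanging the half-lines if necessary, we may assume $P^-=O(P^+)$. By~\eqref{eq:P}, the exponent $a$ of $P^+$ is at most $1$.

We have $C^\Lambda_{ij}(u)=\delta_{ij}\int\chi(k/\Lambda)^2J_j(k)\e^{-\ii uk}\dd k$. Use a smooth dyadic partition of unity. The piece of $\chi(k/\Lambda)^2J_j(k)$ at $|k|\sim2^n$ has $l$-th derivative $O(2^{-nl}P^+(2^n))$ for $l\le3$, uniformly in $\Lambda$. Three integrations by parts give (H2), with $T_0=1$ and
\[
w(u)=c+c\sum_{n\ge1}2^nP^+(2^n)\min\{1,(2^nu)^{-3}\} .
\]
Consequently,
\[
W(\tau)\le c+c\sum_{n\ge1}P^+(2^n)\min\{1,(2^n\tau)^{-2}\} .
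\]
Since $P^-$ is eventually monotone, (H3) holds with a nondecreasing $\nu=O(1+P^-)$. If $a>0$, then $W(\tau)=O(P^+(1/\tau))$ as $\tau\to0$, and (H4) follows from~\eqref{eq:P} with $k=1/\tau$. If $a\le0$, both $W(\tau)$ and $\nu(1/\tau)$ are $O(\tau^{-1/4})$, and (H4) holds again.

$(ii)$ Suppose that a subsequence converges. Then the unitary groups converge strongly. So $G^\Lambda_{t,0}[\bv]$ converges boundedly to the matrix $G[\bv]$ defined by~\eqref{eq:G} with the limiting group. By strong continuity, $G[\bv]$ extends continuously to the closure of each sector of ordered times. Also, $G[(v,D)]\to D$ as $t\to0$, uniformly in $v\in[0,t]$.

By~\eqref{eq:normal}, the one-boson component of $U_\Lambda(t,0)(\psi\otimes\Omega)$ on $X_j$ and its two-boson component on $X_i\times X_j$ are
\begin{gather*}
-\ii f_j^\Lambda(k)\int_0^t\e^{\ii kv}\,G^\Lambda_{t,0}[(v,B_j)]\psi\,\dd v,\\
-\frac{f_i^\Lambda(k)f_j^\Lambda(k')}{\sqrt2}\int_0^t\!\!\int_0^t\e^{\ii kv+\ii k'v'}\,G^\Lambda_{t,0}[(v,B_i),(v',B_j)]\psi\,\dd v\,\dd v' .
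\end{gather*}
Both have norm at most $\|\psi\|=1$. By Fatou's lemma along an almost everywhere convergent subsequence, the same is true of their limits.

For the first expression this says that $\int J_j\|\hat h\|^2\,\dd k\le1$, where $h(v)=\one(0\le v\le t)\,G[(v,B_j)]\psi$. If $B_j\psi\ne0$ and $t$ is small, then $h$ has a nonzero jump at $0$. Lemma~\ref{lem:jump} and Definition~\ref{def:pl} give $\sum_n2^{-n}J_j(\pm2^n)<\infty$, the sum being over large $n$. Hence $I_j^\pm<\infty$.

In the second expression put $k'=q-k$ and $v=v'+x$. We obtain
\begin{equation}\label{eq:pair}
\int_{-1}^1\dd q\int_\R J_i(k)\,J_j(q-k)\,\|\hat h_q(k)\|^2\,\dd k\le2,
\end{equation}
where
\[
h_q(x)=\int\one\bigl(v',v'+x\in[0,t]\bigr)\,\e^{\ii qv'}\,G[(v'+x,B_i),(v',B_j)]\psi\,\dd v' .
\]
The order of the two insertions changes at $x=0$. Therefore
\[
h_q(0+)-h_q(0-)=\int_0^t\e^{\ii qv}\,G[(v,[B_i,B_j])]\psi\,\dd v=t\bigl([B_i,B_j]\psi+o(1)\bigr)
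\]
as $t\to0$, uniformly in $|q|\le1$. Choose $\psi$ with $[B_i,B_j]\psi\ne0$, and fix $t$ small. Lemma~\ref{lem:jump} and Fatou's lemma in $q$ give
\[
\liminf_{\lambda\to\infty}\ \lambda\int_{-1}^1\dd q\int_\lambda^{2\lambda}\|\hat h_q(k)\|^2\,\dd k>0 .
\]
With~\eqref{eq:pair} and Definition~\ref{def:pl}, this yields $\sum_n2^{-n}J_i(2^n)J_j(-2^n)<\infty$, that is, $I_{ij}<\infty$. So convergence excludes both alternatives in $(ii)$.
\end{proof}

\begin{corollary}\label{cor}
Consider the model~\eqref{eq:model}, with $J$ of power-logarithmic type and $[B_+,B_-]\ne0$, and with a smooth cutoff $\chi(k/\Lambda)$. There are Hermitian matrix counterterms for which it has a self-adjoint strong resolvent limit if and only if~\eqref{eq:crit} holds.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:sharp} with $X_1=\R_+$ and $X_2=\R_-$. The only $I_{ij}$ that can be nonzero is $I_{12}$.
\end{proof}

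\subsection{Examples}\label{subsec:ex}

\noindent\textbf{Reservoirs that are at most white on one side}. Suppose that $\nu$ can be taken constant. Then (H4) reduces to $\int_0^{T_0}uw(u)\,\dd u<\infty$. For densities of power-logarithmic type, the only condition left is $f\in\hilb_{-2}^r$. This covers positive dispersion relations, as well as thermal reservoirs, for which $J(-k)=\e^{-\beta k}J(k)$.

Theorem~\ref{thm:main} also covers emitters at positions $x_j$ in a common waveguide, with $\omega(k)=k$ and $f_j(k)=\e^{-\ii kx_j}$. There one takes $w(u)=c/u$, and $T_0$ less than half of every nonzero $|x_i-x_j|$. Singularities of $C$ away from $u=0$ play no role.

\medskip\noindent\textbf{The rotating-wave model in a quasi-free state}. Take a field of positive frequencies with spectral density $J_0$, coupled through $\sigma_-a^\dag(f)+\sigma_+a(f)$, in the gauge-invariant quasi-free state with occupation numbers $n(k)$. In the Araki--Woods representation~\cite{AW,JP}, the dynamics is generated by~\eqref{eq:model} with
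\[
B_+=\sigma_-,\qquad B_-=\sigma_+,\qquad J(k)=(1+n(k))J_0(k),\qquad J(-k)=n(k)J_0(k),\qquad k>0 .
\]
Here $[B_+,B_-]\ne0$. Suppose that $J$ is locally integrable, and that $J_0(k)=k^a$ and $n(k)=k^{-s}$ for large $k$, with $a<1$ and $s\ge0$. By Corollary~\ref{cor}, the model is renormalizable if and only if
\[
s>2a-1 .
\]
For $1/2\le a<1$, a model that is renormalizable in the vacuum therefore ceases to be so in states whose occupation numbers decay too slowly.

\medskip\noindent\textbf{Fractional noise}. Let the $B_j$ be Hermitian and not all commuting, and let $J_j(k)=|k|^{1-2\mathsf H}$ on $X_j=\R$, with $0<\mathsf H<1$. For an even cutoff, the fields $a_j(t)+a_j(t)^*$ commute at all times. Then $U(t,0)$ solves a linear equation driven by smoothed independent fractional Brownian motions of Hurst index $\mathsf H$. Theorem~\ref{thm:sharp} gives a limit exactly when $\mathsf H>1/4$, in agreement with~\cite{CQ}.

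If the two half-lines are given different indices, $J(\pm k)=k^{1-2\mathsf H_\pm}$, the noise is no longer classical. The criterion of Corollary~\ref{cor} then becomes $\mathsf H_\pm>0$ and $\mathsf H_++\mathsf H_->1/2$.

\section{Concluding remarks}

We have constructed singular GSB models without any lower bound on the dispersion relation, any algebraic relation among the coupling matrices, or any smallness of the coupling. For non-commuting couplings and spectral densities of power-logarithmic type, we have located the exact threshold, logarithmic corrections included. The obstruction beyond $\hilb_{-2}$ membership is the emission of pairs of bosons with opposite frequencies.

Several questions remain open. Condition (H2) asks for some regularity of the spectral density and in general excludes sharp cutoffs, which enter only in our non-existence result. It would be interesting to replace it by a pure growth condition. We have not described the operator domain of $H_f$. When the leading couplings at $+\infty$ and $-\infty$ commute, our sufficient condition need not be necessary, and we expect the threshold to involve higher commutators.

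Finally, at and beyond the threshold one may send the coupling to zero together with the removal of the cutoff. For classical fractional noise, Hairer~\cite{Hai} showed that this produces a diffusion driven by Lie brackets. The proof of Theorem~\ref{thm:sharp} suggests a quantum counterpart, namely a Markovian evolution with jump operator $[B_+,B_-]$. We do not prove this here.

\end{document}
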